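\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\hk}{\hat{\mathbf{k}}}
\newcommand{\bD}{\bm{\Delta}}
\newcommand{\bp}{\bm{\phi}}
\newcommand{\wth}{\omega_{\rm th}}
\newcommand{\wL}{\omega_{\rm L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kF}{k_{\rm F}}
\newcommand{\eF}{\varepsilon_{\rm F}}

\begin{document}

\title{Undamped Leggett mode throughout the time-reversal-breaking phase of a dipolar Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically when a three-dimensional two-component Fermi superfluid with resonant dipolar interactions, described by a separable potential, has an undamped Leggett mode. The mode was previously found numerically for a range of negative $s$-$d$ scattering lengths. It was reported to be absent for positive ones, where the superfluid can break time-reversal symmetry. We prove at the Gaussian level that the time-reversal-breaking phase has exactly one undamped massive mode at zero momentum, for all scattering lengths and temperatures, and we bound its frequency. For the symmetric phase we give a necessary and sufficient condition for the mode to exist. We also obtain bounds for any number of partial waves. Near the resonance we derive the dispersion and the dynamic structure factor in closed form, and show that the Leggett branch can carry more than half of the $f$-sum rule.
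\end{abstract}

\maketitle

\section{Introduction}

Degenerate Fermi gases with dipolar interactions have been realized with magnetic atoms \cite{Lu2012,Aikawa2014} and with polar molecules \cite{DeMarco2019,Schindewolf2022}, and the dipolar deformation of a molecular Fermi surface has recently been observed \cite{Biswas2026}. Since the interaction mixes partial waves, a superfluid formed in such a gas can have several coupled order parameters.

A tractable description of the strongly interacting regime was given by Shi \emph{et al.} \cite{Shi2013}. They replaced the interaction near a shape resonance \cite{Kanjilal2008} by a separable potential with an $s$-wave scattering length $a_{00}$ and an $s$-$d$ scattering length $a_{02}$, and found a phase with time-reversal symmetry breaking (TRSB). In this model Mulkerin, Liu, and Hu \cite{Mulkerin2019} numerically identified an undamped Leggett mode \cite{Leggett1966} at zero temperature for large negative $a_{02}$. For positive $a_{02}$, including the TRSB phase, they concluded that the mode always lies in the two-particle continuum. They proposed Bragg spectroscopy as a probe, but did not calculate the density response.

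Following Ref.~\cite{Mulkerin2019}, we call the massive internal oscillation of the order parameters a Leggett mode. Its counterparts in single-band superconductors are called Bardasis-Schrieffer \cite{Bardasis1961} or clapping modes. Such modes are known to soften at a continuous TRSB transition \cite{Lin2012,Marciani2013}, but this does not decide whether they survive deep inside the phase. The closest earlier result is that of Maiti and Hirschfeld \cite{Maiti2015}, who followed a single subgap mode numerically across the $s+id$ phase of a two-dimensional superconductor at weak coupling and zero temperature. Poniatowski \emph{et al.} \cite{Poniatowski2022} conjectured from weak-coupling examples that TRSB states always have well-defined subgap modes, and left a proof open. Recent calculations for twisted cuprates \cite{Neri2026} show that the binding can be very weak. For orbital Feshbach resonances, Leggett modes have also been computed at strong coupling \cite{He2016,Zhang2017}.

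Here we solve the existence problem for the dipolar model at arbitrary coupling and temperature. Our main result is that there is exactly one undamped massive mode at \emph{every} point of the TRSB phase, which corrects the conclusion of Ref.~\cite{Mulkerin2019} for $a_{02}>0$. The proof needs neither particle-hole symmetry nor a symmetry that separates the two channels.

In Sec.~\ref{sec:mf} we show that the mean-field state is unique and characterize its phases. In Sec.~\ref{sec:modes} we count the undamped modes in each phase, treat additional partial waves, and give the Bragg spectrum near the resonance. Section~\ref{sec:disc} discusses the scope of the results. The appendices contain the expansion about the resonance and the weak-coupling version of the proof.

\section{Many-body thermodynamic potential}
\label{sec:mf}

We use unit volume and $\hbar=2M=k_B=1$. Angular brackets denote the average over directions $\hk$, and $\int_k\equiv\int_0^\infty k^2dk/(2\pi^2)$. With $\xi=k^2-\mu$ and $N$ real, even, smooth form factors obeying $\langle e_ie_j\rangle=\delta_{ij}$, the Hamiltonian is \cite{Shi2013,Mulkerin2019}
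\begin{equation}
\mathcal H=\sum_{\bk\sigma}\xi\,a^\dagger_{\bk\sigma}a_{\bk\sigma}+\sum_{\bq,ij}g_{ij}b_i^\dagger(\bq)b_j(\bq),\qquad
b_i(\bq)=\sum_\bk e_i(\hk)\,a_{\bq/2-\bk\downarrow}a_{\bq/2+\bk\uparrow}.
\end{equation}
The couplings are renormalized by $g^{-1}=B-\int_k(2k^2)^{-1}$, where $8\pi B$ is the inverse of the matrix of scattering lengths. The minimal dipolar model has $N=2$ and
\begin{equation}
e_s=1,\qquad e_d=w\equiv\sqrt5\,P_2(\cos\theta_\bk),\qquad
B=-\frac1{8\pi}\begin{pmatrix}0&1/a_{02}\\1/a_{02}&a_{00}/a_{02}^2\end{pmatrix}.
\label{eq:B}
\end{equation}
This basis is regular at the resonance $1/a_{02}=0$. Except in Sec.~\ref{sec:N} we use these two form factors, but we allow any real symmetric $B$, so a nonzero $a_{22}$ is included.

We represent the complex gap $\Delta(\hk)=\sum_i\Delta_ie_i(\hk)$ by the planar vector $\bD=(\Delta_x,\Delta_y)=({\rm Re}\,\Delta,-{\rm Im}\,\Delta)$. A global gauge transformation rotates this plane, and time reversal reflects it. The Bogoliubov Hamiltonian is $\mathbf h_\bk\cdot\bm\sigma$, where $\mathbf h_\bk=(\Delta_x,\Delta_y,\xi)$, and the quasiparticle energy is $E=|\mathbf h_\bk|$.

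\subsection{Mean-field theory}

The thermodynamic potential of a uniform state depends on the order parameters only through the real positive semidefinite matrix $R_{ij}={\rm Re}(\Delta_i\Delta_j^*)$:
\begin{align}
\Omega&=-{\rm Tr}(BR)+\langle F(\rho,\mu)\rangle,\qquad \rho=|\Delta(\hk)|^2=\sum_{ij}R_{ij}e_ie_j,\\
F(\rho,\mu)&=\int_k\Big[\xi-E-2T\ln(1+e^{-E/T})+\frac{\rho}{2k^2}\Big].
\end{align}
With $\Theta=\tanh(E/2T)$, its gradient with respect to $R$ is
\begin{equation}
L_{ij}=\langle e_ie_jF_\rho\rangle-B_{ij},\qquad
F_\rho\equiv\frac{\partial F}{\partial\rho}=\int_k\Big(\frac1{2k^2}-\frac{\Theta}{2E}\Big).
\label{eq:L}
\end{equation}
The gap equations read $\sum_jL_{ij}\Delta_j=0$, or equivalently $LR=0$.

Since $\Theta/E$ decreases strictly with $E$, the function $F$ is strictly convex in $\rho$. The functions $1,w,w^2$ are linearly independent, so $\Omega$ is strictly convex in $R$. (Convexity in squared variables has also been used in Eliashberg theory \cite{Rens2026}.) Furthermore $\Omega\to\infty$ at large $R$, because $\langle F\rangle\ge F({\rm Tr}R,\mu)$ and $F_\rho\to\infty$ as $\rho\to\infty$. Every $2\times2$ matrix $R\ge0$ corresponds to a pair $(\Delta_s,\Delta_d)$, fixed up to gauge and time reversal. The equilibrium state is therefore unique up to these symmetries. It is characterized by the conditions for a convex minimum on the cone $R\ge0$,
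\begin{equation}
R\ge0,\qquad L\ge0,\qquad LR=0.
\label{eq:KKT}
\end{equation}
As $R^{1/2}$ is continuous, a local minimum in the $\Delta_i$ is also one in $R$. The additional solutions noted in Refs.~\cite{Shi2013,Mulkerin2019} thus cannot be metastable.

The function $\min_R\Omega$ is differentiable in $\mu$, because the minimizer is unique, and it is strictly concave wherever the density $n=\kF^3/3\pi^2$ is positive. Each density therefore selects a single $\mu$. By uniqueness, the state depends continuously on $B$.

\subsection{The two superfluid phases}

If $R$ has rank one, the gap can be chosen real, and Eq.~\eqref{eq:KKT} gives
\begin{equation}
L=\ell\,uu^{\rm T},\qquad \ell\ge0,
\label{eq:ell}
\end{equation}
where $u$ is the unit vector orthogonal to $(\Delta_s,\Delta_d)$. For the matrix \eqref{eq:B} the $ss$ element yields $\ell=(1+\Delta_s^2/\Delta_d^2)\langle F_\rho\rangle$.

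If $R$ has rank two, time reversal is broken and $L=0$. In particular, any TRSB solution of the gap equations is automatically the equilibrium state. The values of $\Delta_s+\Delta_dw$ lie on a straight line that misses the origin. In a suitable gauge,
\begin{equation}
\bD(\hk)=\big(D,\,t(\hk)\big),\qquad D=|\Delta_s\sin\psi|>0,
\label{eq:line}
\end{equation}
where $\psi=\arg(\Delta_d/\Delta_s)$ and $t$ is a nonconstant affine function of $w$.

In either phase the two-particle continuum at $q=0$ starts at
\begin{equation}
\wth=2\sqrt{\Delta_{\min}^2+\mu_-^2},\qquad \Delta_{\min}=\min_{\hk}|\Delta|,\qquad \mu_-=\max(-\mu,0).
\end{equation}
We call a mode undamped if it lies below this threshold, and we assume $\wth>0$ from now on. In the TRSB phase $\wth\ge2D$, so this is no restriction.

\section{Collective modes}
\label{sec:modes}

Consider a pairing fluctuation $\bp=(\phi_x,\phi_y)$ and an external potential $U$, both with momentum $\bq$ and frequency $\omega$. Each of $\phi_x,\phi_y$ is a complex linear combination of the $e_i$. They perturb the Bogoliubov Hamiltonian by $\mathbf X\cdot\bm\sigma$, with $\mathbf X=(\phi_x,\phi_y,U)$. At $T=0$, second-order perturbation theory gives the Gaussian action as the Hermitian form
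\begin{equation}
Q=-\bp^\dagger B\bp+\Big\langle\int_k\Big[\frac{|\bp|^2}{2k^2}-\frac12\sum_{\lambda=\pm}\frac{A_\lambda}{E_++E_--\lambda\omega}\Big]\Big\rangle,
\qquad
A_\lambda={\rm Tr}\big[\Pi_+^{\lambda}(\mathbf X\cdot\bm\sigma)\Pi_-^{-\lambda}(\mathbf X^*\!\cdot\bm\sigma)\big].
\label{eq:Qfull}
\end{equation}
Here the subscripts $\pm$ on $E$ and $\Pi$ refer to momenta $\bk\pm\bq/2$, and $\Pi^\lambda=(1+\lambda\hat{\mathbf h}\cdot\bm\sigma)/2$. Each $A_\lambda$ is a squared matrix element, so $A_\lambda\ge0$. At $U=0$ the $2N\times2N$ matrix of $Q$ is the inverse pair propagator, whose null vectors are the collective modes.

At $q=0$ the trace is
\begin{equation}
A_\lambda=|\mathbf X|^2-|\hat{\mathbf h}\cdot\mathbf X|^2+i\lambda\,\hat{\mathbf h}\cdot(\mathbf X\times\mathbf X^*).
\label{eq:A}
\end{equation}
For $q=0$ and $\omega\neq0$ the scattering of thermal quasiparticles does not contribute, and temperature only multiplies $A_\lambda$ by $\Theta$. Setting $U=0$ and using Eq.~\eqref{eq:L}, we obtain for any $T$ and $0<\omega<\wth$
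\begin{equation}
Q_\omega[\bp]=\bp^\dagger L\bp+\Big\langle I_\omega\big(4|\bD\cdot\bp|^2-\omega^2|\bp|^2\big)-4\omega J_\omega\,{\rm Im}(\phi_x^*\phi_y)\Big\rangle,
\label{eq:Q}
\end{equation}
with the direction-dependent integrals
\begin{equation}
I_\omega=\int_kW,\qquad J_\omega=\int_k\xi W,\qquad W=\frac{\Theta}{2E(4E^2-\omega^2)}.
\end{equation}
We write $Q_0$, $I_0$, $J_0$ for the limits $\omega\to0$. The weight $W$ is positive, even in $\xi$, and increasing in $\omega$, while the density of states increases with $\xi$. Combining the contributions from $\xi$ and $-\xi$ therefore gives
\begin{equation}
J_\omega>J_0>0.
\label{eq:J}
\end{equation}

We count the roots of $\det Q_\omega$ in the manner of the Birman-Schwinger principle \cite{Schwinger1961}. Since $L\ge0$, we have $Q_0\ge0$. Differentiating Eq.~\eqref{eq:Qfull} at $q=0$ then gives
\begin{equation}
\frac{d}{d\omega}\frac{Q_\omega}{\omega}=-\frac{Q_0}{\omega^2}-\sum_\lambda\Big\langle\int_k\frac{\Theta A_\lambda}{4E(2E-\lambda\omega)^2}\Big\rangle<0.
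\label{eq:mono}
\end{equation}
The inequality is strict for $\bp\ne0$, because $A_++A_-\ge2\xi^2|\bp|^2/E^2$. Every ordered eigenvalue of $Q_\omega/\omega$ thus decreases strictly. If $\cN(\omega)$ is the number of negative eigenvalues, the number of modes in $(0,\omega)$ is $\cN(\omega)-\cN(0^+)$.

The gauge rotation $\bp_G=(-\Delta_y,\Delta_x)$, which is the $q=0$ phonon, has $Q_\omega[\bp_G]=-\omega^2\langle I_\omega|\Delta|^2\rangle<0$. Hence
\begin{equation}
1\le\cN(0^+)\le\dim\ker Q_0.
\label{eq:count}
\end{equation}
When $\bp_G$ spans $\ker Q_0$, there are exactly $\cN(\omega)-1$ massive modes below $\omega$.

To bound $\cN$ we use elliptically polarized fluctuations $\bp=f(\hk)\,(1,i\tau)$ with real $\tau$. For these,
\begin{equation}
Q_\omega=(1+\tau^2)f^\dagger Lf+\langle|f|^2K\rangle,\qquad
K=I_\omega\big[4\Delta_x^2+4\tau^2\Delta_y^2-(1+\tau^2)\omega^2\big]-4\tau\omega J_\omega.
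\label{eq:K}
\end{equation}
We will choose the gauge and $\tau$ so that $K$ has the same sign in every direction $\hk$.

The first such choice gives an upper bound. In both phases the values of $\bD$ fill a line segment. If the segment misses the origin, point the $x$ axis toward its nearest point. Convexity then gives $\Delta_x^2\ge\Delta_{\min}^2$ everywhere, and this holds trivially if $\Delta_{\min}=0$. Take $\tau=-2\mu_-/\omega$. For $\mu<0$ we have $\xi\ge\mu_-$ and so $J_\omega\ge\mu_-I_\omega$. For either sign of $\mu$, therefore,
\begin{equation}
K\ge I_\omega\big(4\Delta_{\min}^2-\omega^2-4\mu_-^2+8\mu_-^2\big)=I_\omega(\wth^2-\omega^2)>0.
\label{eq:upper}
\end{equation}
Thus $Q_\omega$ is positive on a two-dimensional subspace, and $\cN\le2$. There is never more than one undamped massive mode.

\subsection{Results for the time-reversal-breaking phase}

\emph{At every point of the TRSB phase, for any scattering lengths and temperature, there is exactly one undamped massive mode at $q=0$. Its frequency satisfies}
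\begin{equation}
0<\wL<\omega_*\equiv2D\left[\frac{2}{1+\sqrt{1+16\Lambda^2D^2}}\right]^{1/2}<2D\le\wth,
\qquad \Lambda=\min_{\hk}\frac{J_0}{|\Delta|^2I_0}>0.
\label{eq:main}
\end{equation}
The bound involves only static properties of the equilibrium state.

To prove this, we use the gauge \eqref{eq:line} and $L=0$. A null vector of $Q_0$ obeys $D\phi_x+t\phi_y=0$ in all directions. Both components are affine in $t$, so $\phi_y$ is constant and $\bp\propto\bp_G$. Hence $\cN(0^+)=1$.

Next take $\tau>0$ and $\omega=2D/\sqrt{1+\tau^2}$. Because $\Delta_x=D$ is the same in every direction, Eq.~\eqref{eq:K} reduces to
\begin{equation}
K=4\tau\big(\tau t^2I_\omega-\omega J_\omega\big).
\end{equation}
Since $\omega<2D$, we have $4E^2-\omega^2>4(\xi^2+t^2)$. We also have $t^2/(\xi^2+t^2)\le|\Delta|^2/E^2$. It follows that
\begin{equation}
t^2I_\omega\le\int_k\frac{\Theta|\Delta|^2}{8E^3}=|\Delta|^2I_0.
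\end{equation}
Together with Eq.~\eqref{eq:J}, this gives
\begin{equation}
K<4\tau|\Delta|^2I_0\,(\tau-\Lambda\omega).
\end{equation}
Now choose $\tau=\Lambda\omega$. This means $\omega^2(1+\Lambda^2\omega^2)=4D^2$, whose positive solution is $\omega_*$. Then $K<0$ in every direction, so $Q_{\omega_*}$ is negative on a two-dimensional subspace and $\cN(\omega_*)\ge2$. A mode therefore lies in $(0,\omega_*)$. By Eq.~\eqref{eq:upper} it is the only one below $\wth$, which completes the proof.

At $T=0$ the mode continues to an undamped branch for small $\bq$ in every direction. Indeed, the kernel \eqref{eq:Qfull} is continuous in $\bq$, its second-lowest eigenvalue changes sign at $\wL$, and $E_++E_-\ge\wth$ for all $\bq$.

Equation~\eqref{eq:main} applies, for example, to the TRSB state reported in Ref.~\cite{Mulkerin2019} at $(\kF a_{00},\kF a_{02})=(1,5)$, where no Leggett mode was expected. A possible source of the disagreement is the anomalous kernel printed there. It is built from real coherence factors and so omits the direction-dependent phase of $\Delta(\hk)$. No choice of gauge removes this phase in a TRSB state.

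\subsection{Results for the symmetric phase}

For a real gap, fix $\Delta_s$, $\Delta_d$, $\mu$ and $T$, and regard $\ell$ in Eq.~\eqref{eq:ell} as a parameter. By Eq.~\eqref{eq:KKT}, the matrices $B_{ij}=\langle e_ie_jF_\rho\rangle-\ell u_iu_j$ with $\ell\ge0$ are precisely the interactions that produce this state. The determinant of Eq.~\eqref{eq:Q} is a quadratic polynomial in $\ell$.

\emph{For each $0<\omega<\wth$ this polynomial has a single positive root $\ell_*(\omega)$, which increases strictly from $\ell_*(0^+)=0$. An undamped massive mode exists if and only if}
\begin{equation}
0<\ell<\ell_c\equiv\lim_{\omega\to\wth}\ell_*(\omega),
\label{eq:real}
\end{equation}
\emph{where $\ell_c$ may be infinite. Its frequency is the unique solution of $\ell_*(\wL)=\ell$.}

The lowest eigenvalue of $Q_\omega$ is negative because of $\bp_G$, and the two highest are positive by Eq.~\eqref{eq:upper}. Only the second, $\kappa(\omega,\ell)$, can vanish, and it is nondecreasing in $\ell$. Take the gauge $\Delta_y=0$. At $\ell=0$ all fluctuations $(0,f)$ give $Q_\omega=-\omega^2\langle I_\omega|f|^2\rangle<0$, so $\kappa<0$.

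For large $\ell$, consider the two fluctuations with form factor $\sum_iu_ie_i$, together with the test vector of Eq.~\eqref{eq:upper} for $f=\Delta_x$. On their span, $\ell$ adds a multiple of the identity to the first $2\times2$ block. The remaining diagonal element is positive, and the cross terms do not depend on $\ell$. Hence $Q_\omega$ is positive on this three-dimensional space for large $\ell$, and $\kappa>0$.

The zeros of $\kappa$ in $\ell$ form an interval, which is a single point because the determinant is a nonzero polynomial. This point is continuous in $\omega$ and strictly increasing by Eq.~\eqref{eq:mono}. Finally, for any $\ell>0$ a null vector of $Q_0$ has $\phi_x=0$ and $\phi_y\propto\Delta_x$. Thus $\kappa(0,\ell)>0$, which gives $\ell_*(0^+)=0$ and proves the statement.

The mode is gapless at $\ell=0$, the boundary of the TRSB phase. Wherever $\wth>0$ on that boundary, it is undamped on both sides, whatever the sign of $a_{02}$.

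\subsection{Additional partial waves}
\label{sec:N}

Now let $N$ be arbitrary, and consider any local minimum of $\Omega$. Its second variation is $\bp^\dagger L\bp+2\langle F_{\rho\rho}|\bD\cdot\bp|^2\rangle\ge0$. Since $F_{\rho\rho}\le\int_k\Theta/(4E^3)=2I_0$, we again have $Q_0\ge0$, and Eqs.~\eqref{eq:mono}--\eqref{eq:K} remain valid.

\emph{Suppose that a TRSB gap takes its values inside an origin-centered ellipse with semiaxes $\alpha$ and $\beta$. If}
\begin{equation}
\omega_e=\frac{2\alpha\beta}{\sqrt{\alpha^2+\beta^2}}<\wth,
\label{eq:ellipse}
\end{equation}
\emph{then besides the phonon there is a mode with $0\le\omega<\omega_e$.} To see this, align the axes with the ellipse and set $\tau=\alpha/\beta$, so that $\Delta_x^2+\tau^2\Delta_y^2\le\alpha^2$. At $\omega=\omega_e$, Eq.~\eqref{eq:K} gives $K\le-4\tau\omega J_\omega<0$. The functions $\Delta_x$ and $\Delta_y$ are linearly independent and are annihilated by $L$. Taking $f$ in their span gives $\cN(\omega_e)\ge2$. By Eq.~\eqref{eq:count} there is either a massive mode below $\omega_e$ or a second zero mode.

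\emph{A real gap supports at most $N-1$ undamped massive modes.} In the gauge $\Delta_y=0$, stability against the fluctuations $(0,f)$ requires $L\ge0$. Equation~\eqref{eq:upper} then provides $N$ positive eigenvalues, so $\cN\le N$.

\emph{If the $m=0$ waves $l=0,2,\dots,2N-2$ are all sufficiently close to resonance, there are at least $N-1$ undamped modes besides the phonon}, again counting zero modes. Here we take $T=0$ and a fixed $\mu>0$. At $B=0$, strict convexity of $F$ forces $|\Delta|$ to be constant, and a polynomial in $\cos\theta_\bk$ with constant modulus is constant. As $B\to0$ the ground state therefore becomes isotropic, $L\to0$, and we can choose a gauge with $\Delta_x\to0$. For any fixed $\omega$ below threshold, Eq.~\eqref{eq:K} with $\tau=0$ is then negative for all $f\ne0$, so $\cN(\omega)\ge N$.

\subsection{Dispersion and Bragg spectrum near the resonance}

We return to two channels at $T=0$ and fixed density. At $B=0$ the state is the mean-field unitary gas, with $\mu_0=0.5906\,\eF$ and $\Delta_0=0.6864\,\eF$ \cite{Marini1998}. Appendix~\ref{app:res} shows that its neighborhood is controlled by the single combination
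\begin{equation}
\nu=B_{ss}+\frac{2\sqrt5}{7}B_{sd}-B_{dd}=\frac1{8\pi}\Big(\frac{a_{00}}{a_{02}^2}-\frac{2\sqrt5}{7a_{02}}\Big).
\label{eq:nu}
\end{equation}
To first order in $B$, time reversal is broken for $\nu<0$. For $\kF a_{00}\gg1$ this is the range $a_{02}>7a_{00}/(2\sqrt5)$. The Leggett frequency is
\begin{equation}
\wL^2=\frac{16\mu_0\Delta_0^2}{3n}\max(\nu,-2\nu)+o(\|B\|).
\label{eq:wL}
\end{equation}
At fixed $a_{00}$ this gives the universal laws
\begin{equation}
\frac{\wL}{\eF}\simeq\frac{1.06}{\sqrt{\kF|a_{02}|}}\quad(a_{02}\to-\infty),\qquad
\frac{\wL}{\eF}\simeq\frac{1.49}{\sqrt{\kF a_{02}}}\quad(a_{02}\to+\infty).
\end{equation}

Let $\theta$ be the angle between $\bq$ and the dipoles, and let $P=P_2(\cos\theta)$. For $q$ and $\omega$ of order $\|B\|^{1/2}$, the squared frequencies $\omega_\pm^2$ of the two branches are, to leading order, the eigenvalues of
\begin{equation}
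H=\begin{pmatrix}0&0\\0&\wL^2\end{pmatrix}+c^2q^2\begin{pmatrix}1&\gamma P/\sqrt5\\ \gamma P/\sqrt5&1+2\gamma P/7\end{pmatrix},
\qquad c^2=\frac{4\mu_0}{3},\qquad
\gamma=\frac{\Delta_0^2+4\mu_0^2}{2(\Delta_0^2+\mu_0^2)}\simeq1.138.
\label{eq:H}
\end{equation}
The same expression holds in both phases. With $\chi=3n/2\mu_0$, the density response is
\begin{equation}
\chi_{nn}(\bq,\omega)=-\chi\big[H(H-\omega^2)^{-1}\big]_{ss}.
\label{eq:chi}
\end{equation}
The dynamic structure factor is thus $S=\sum_\pm\frac12\chi v_\pm^2\omega_\pm\delta(\omega-\omega_\pm)$, where $v_\pm$ are the $s$ components of the normalized eigenvectors of $H$. The two peaks exhaust the $f$-sum rule $\int\omega S\,d\omega=nq^2$ at this order. The upper branch, which starts at $\wL$, carries the fraction
\begin{equation}
f_+=\frac{\omega_+^2\,(c^2q^2-\omega_-^2)}{c^2q^2\,(\omega_+^2-\omega_-^2)}.
\label{eq:f}
\end{equation}

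For $cq\ll\wL$ we find $f_+\simeq\gamma^2P^2c^2q^2/(5\wL^2)$, so the Bragg weight vanishes as $q^4$. At the angle where $P=0$ the Leggett mode decouples from the density at this order. Along the dipoles, however, $f_+\simeq0.26$ at $cq=\wL$, and $f_+\to0.59$ for $\wL\ll cq\ll\eF$.

\section{Discussion and summary}
\label{sec:disc}

Our statements concern uniform states of the separable model at the Gaussian level, as in Ref.~\cite{Mulkerin2019}. Decay into two phonons, quasiparticle collisions and inelastic loss lie outside this approximation and will give the mode a finite width. The numerical coefficients near the resonance are mean-field values. At $T>0$ the results apply to $q=0$, since Landau damping can occur at finite momentum.

The existence of the mode in the TRSB phase follows from two facts. The gap equations eliminate the interaction from the fluctuation kernel, and the gap lies on a straight line in the complex plane. Both hold whenever an isotropic channel is combined with one anisotropic channel. Appendix~\ref{app:ph} uses this to prove that the weak-coupling $s+id$ state also has exactly one undamped massive mode, as seen numerically in Ref.~\cite{Maiti2015}. For this state, one of the two modes conjectured in Ref.~\cite{Poniatowski2022} therefore always lies below $2\Delta_{\min}$, and the other never does.

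In summary, the two-channel dipolar superfluid has a unique equilibrium state and at most one undamped massive mode at $q=0$. That mode is present throughout the TRSB phase, and in the symmetric phase precisely when Eq.~\eqref{eq:real} holds. Close to the resonance it exists for both signs of $a_{02}$. There, Bragg scattering along the dipoles with $cq\gtrsim\wL$ transfers comparable amounts of energy to the Leggett and phonon branches.

\appendix

\section{Expansion about the resonance}
\label{app:res}

Define $S_j=\int_k\xi^j/E^3$ in the unitary state, where $F_\rho=0$, $F_{\rho\rho}=S_0/4$ and $F_{\rho\mu}=-S_1/2$. Dimensional analysis gives $2\rho F_{\rho\rho}+\mu F_{\rho\mu}=F_\rho/2$. Integrating $n=\int_k(1-\xi/E)$ by parts gives $n=\frac23\Delta_0^2\int_kk^2/E^3$. Therefore
\begin{equation}
\Delta_0^2S_0=\mu_0S_1,\qquad n=\tfrac23(\Delta_0^2+\mu_0^2)S_1,\qquad \Delta_0^2S_0+\frac{S_1^2}{S_0}=\frac{3n}{2\mu_0}=\chi.
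\label{eq:ids}
\end{equation}
We also write $w^2=1+m_3w+r$, where $m_3=\langle w^3\rangle=2\sqrt5/7$ and $r(\hk)\neq0$ is orthogonal to $1$ and $w$.

\emph{Equilibrium state.} Let $\eta=\|B\|+\|\delta R\|+|\delta\mu|$ measure the departure from the unitary state in Fermi units. By continuity, $\eta\to0$ as $B\to0$. Expand $|\Delta|^2-\Delta_0^2=x_0+x_1w+R_{dd}\,r$. Up to $O(\eta^2)$, the number equation and Eq.~\eqref{eq:L} give
\begin{gather}
\tfrac12S_1x_0+\Delta_0^2S_0\,\delta\mu=0,\qquad
L_{ss}=\tfrac14S_0x_0-\tfrac12S_1\delta\mu-B_{ss},\qquad
L_{sd}=\tfrac14S_0x_1-B_{sd},\label{eq:lin}\\
L_{dd}-L_{ss}-m_3L_{sd}=\nu+\tfrac14S_0\langle r^2\rangle R_{dd}.
\end{gather}
Since $L$ and $R_{sd}$ are $O(\eta)$, the condition $LR=0$ makes $L_{ss}$ and $L_{sd}$ of order $\eta^2$. Put $z=\det R/R_{ss}=R_{dd}+O(\eta^2)$. By Eq.~\eqref{eq:KKT}, $z$ and $L_{dd}$ are nonnegative and their product vanishes. Hence, up to $O(\eta^2)$,
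\begin{equation}
L_{dd}=\max(\nu,0),\qquad \tfrac14S_0\langle r^2\rangle z=\max(-\nu,0).
\label{eq:z}
\end{equation}
Equations~\eqref{eq:lin} and \eqref{eq:z} determine $x_0$, $x_1$, $\delta\mu$ and $R_{dd}$, and show that $\eta=O(\|B\|)$. In the gauge with $\Delta_s$ real, $\bD=(\Delta_0+O(\|B\|),\sqrt z\,w)$.

\emph{Frequency dependence.} Let $\epsilon=\|B\|^{1/2}$ and $\phi_y=2\Delta_0\vartheta$, with $\vartheta=\vartheta_s+\vartheta_dw$. We count $\vartheta$ as $O(1)$ and $\phi_x,U,\omega,q$ as $O(\epsilon)$, and we keep terms of order $\epsilon^2$ in $Q$. With $p=\Delta_0\phi_x+\sqrt z\,w\phi_y$, Eqs.~\eqref{eq:Qfull} and \eqref{eq:A} give at $q=0$
\begin{align}
Q={}&4\Delta_0^2L_{dd}|\vartheta_d|^2+\Big\langle\tfrac12S_0|p|^2+S_1{\rm Re}(p^*U)-\tfrac12\Delta_0^2S_0\big(|U|^2+\omega^2|\vartheta|^2\big)\nonumber\\
&\hspace{3.2cm}-\omega S_1{\rm Im}(p^*\vartheta)-\omega\Delta_0^2S_0\,{\rm Im}(\vartheta^*U)\Big\rangle\nonumber\\
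={}&4\Delta_0^2L_{dd}|\vartheta_d|^2+\Big\langle\tfrac12S_0|p|^2+S_1{\rm Re}(p^*\tilde U)-\tfrac12\Delta_0^2S_0|\tilde U|^2\Big\rangle,
\end{align}
where $\tilde U=U+i\omega\vartheta$. The part of $p$ in the span of $1$ and $w$ can be varied freely through $\phi_x$, and is stationary at $-S_1\tilde U/S_0$. The remainder is $2\Delta_0\sqrt z\,\vartheta_d\,r$. Using Eq.~\eqref{eq:ids}, we obtain
\begin{equation}
Q=4\Delta_0^2\big(L_{dd}+\tfrac12S_0\langle r^2\rangle z\big)|\vartheta_d|^2-\tfrac12\chi\langle|\tilde U|^2\rangle.
\label{eq:Qw}
\end{equation}
By Eq.~\eqref{eq:z}, the expression in parentheses equals $\max(\nu,-2\nu)$.

\emph{Momentum dependence.} The kernel \eqref{eq:Qfull} is even in $\bq$. Second $\bq$ derivatives of its integrand are $O(|\bk\pm\bq/2|^{-2})$ near the points where the form factors are singular, and $O(k^{-4})$ at large $k$. They are thus uniformly integrable, and the coefficient of $q^2$ is continuous in $B$ and $\omega$. At order $\epsilon^2$ we need only its $\phi_y\phi_y$ element at $B=\omega=0$. There the integrand multiplying $|\phi_y|^2$ is, after use of the gap equation,
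\begin{equation}
\frac1{2E}-\frac{1+\hat{\mathbf h}_+\cdot\hat{\mathbf h}_-}{2(E_++E_-)}
=\Big(\frac1{2E}-\frac1{4E_+}-\frac1{4E_-}\Big)+\frac{(\bk\cdot\bq)^2}{E_+E_-(E_++E_-)}.
\end{equation}
We insert $\xi_\pm=\xi+q^2/4\pm\bk\cdot\bq$ and use $\int_k\partial_\xi E^{-1}=-S_1$ and $\int_kk^2\partial_\xi^2E^{-1}=\frac32S_1$. After radial integration, the two terms become $-\frac14q^2S_1P_2(\hk\cdot\hat\bq)$ and $nq^2[1+2P_2(\hk\cdot\hat\bq)]/(4\Delta_0^2)$. Their contribution to $Q$ is
\begin{equation}
nq^2\big\langle[1+\gamma P_2(\hk\cdot\hat\bq)]\,|\vartheta|^2\big\rangle,\qquad \gamma=2-\Delta_0^2S_1/n.
\end{equation}
By Eq.~\eqref{eq:ids}, this $\gamma$ is the one in Eq.~\eqref{eq:H}. The azimuthal average of $P_2(\hk\cdot\hat\bq)$ is $wP/\sqrt5$. Adding Eq.~\eqref{eq:Qw} and using $c^2=2n/\chi$, we arrive at
\begin{equation}
Q=\tfrac12\chi\big[\vartheta^\dagger H\vartheta-|U+i\omega\vartheta_s|^2-\omega^2|\vartheta_d|^2\big]+o(\epsilon^2),
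\end{equation}
with $\wL$ and $H$ given by Eqs.~\eqref{eq:wL} and \eqref{eq:H}. Eliminating $\vartheta$ gives $Q=\frac12\chi_{nn}|U|^2$, with $\chi_{nn}$ as in Eq.~\eqref{eq:chi}. The rescaled kernel is analytic in $\omega/\epsilon$ and the remainder is uniform on bounded sets. The positions and residues of separated poles therefore converge to the stated values.

\section{Particle-hole symmetric limit}
\label{app:ph}

Consider weak coupling on a circular or spherical Fermi surface, with form factors $1$ and any smooth nonconstant $w$. Then $J_\omega=\mu_-=0$, and $I_\omega$ is the integral of $W$ over $\xi$ with a constant density of states. In a TRSB state, the relations $L=0$, $\cN(0^+)=1$ and $\cN\le2$ follow as before. It remains to find a two-dimensional negative subspace for some $\omega<2D$.

If $t$ does not change sign, we may take $t\ge0$. For $\bp=f\,(1,-\tau)$ and $\omega=2D/\sqrt{1+\tau^2}$, Eq.~\eqref{eq:Q} gives
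\begin{equation}
Q_\omega=4\tau\big\langle I_\omega|f|^2\,t\,(\tau t-2D)\big\rangle.
\end{equation}
This is negative for every $f\ne0$ when $0<\tau<2D/\max t$.

If $t$ changes sign, put $\delta=D^2-\omega^2/4$. As $\delta\to0$, $I_\omega$ lies between two positive multiples of $(t^2+\delta)^{-1/2}$. Take $\bp_1=(-C,t)$ and $\bp_2=(0,1)$, with $C=\max t^2/(2D)$. The matrix elements of $Q_\omega$ are
\begin{align}
Q_{11}&=\big\langle I_\omega[4\delta C^2+t^2(4t^2-8DC-\omega^2)]\big\rangle,\nonumber\\
Q_{12}&=\big\langle I_\omega\,t\,(4t^2-4DC-\omega^2)\big\rangle,\qquad
Q_{22}=\big\langle I_\omega(4t^2-\omega^2)\big\rangle.
\end{align}
Since $\delta I_\omega\to0$ and $|t|I_\omega$ is bounded, $Q_{11}$ tends to a negative number and $Q_{12}$ stays bounded. A smooth function that changes sign has $\langle1/|t|\rangle=\infty$, so $Q_{22}\to-\infty$. The matrix is therefore negative definite for small $\delta$. In both cases there is exactly one massive mode below $2\Delta_{\min}$, and it lies below $2D$.

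\end{document}
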